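\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\hc}{\mathfrak{h}_{\mathbb C}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\title[A short proof of Chern holonomy preservation]{A short proof of holonomy preservation\\under the second Chern--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

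\begin{document}

\begin{abstract}
We give an elementary proof of Liao's theorem that the second
Chern--Ricci flow on a compact complex manifold preserves the full and
restricted Chern holonomy groups. Modulo the complexified holonomy
algebra at one time, the change in the Chern connection solves a
homogeneous linear heat equation. An energy argument makes it vanish at
all earlier and later times. No time analyticity, Schauder theory, or
short-time existence is used, and the initial time is not a special
case. The proof covers bundle heat flow over any smooth family of base
metrics. We also determine the holonomy of Liao's contrasting example
for the first Chern--Ricci flow by means of Liouville's theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let \(g\) be a Hermitian metric on a complex manifold \(M\). Its Chern
curvature has two Ricci traces,
\[
 \Ric^{(1)}_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}
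   =-\partial_i\partial_{\bar j}\log\det g,
 \qquad
 \Ric^{(2)}_{i\bar j}=g^{k\bar l}R_{k\bar li\bar j}.
\]
The equations \(g_t=-\Ric^{(1)}\) and \(g_t=-\Ric^{(2)}\) are the first
and second Chern--Ricci flows. The former was developed by Gill
\cite{Gill} and Tosatti--Weinkove \cite{TW}. The latter is one of the
Hermitian curvature flows of Streets--Tian \cite{ST}, and was studied on
noncompact manifolds by Lee \cite{Lee}.

Along a complete Ricci flow of bounded curvature, the restricted
holonomy cannot grow, by Hamilton \cite{Ham}, and cannot shrink, by
Kotschwar \cite{Khol}. Cook--Kotschwar \cite{CK} extended this to the
full group. Liao \cite{Liao} recently showed that Chern holonomy is
preserved by the second Chern--Ricci flow, and can jump under the first.
We give a shorter proof of the preservation theorem, and then a shorter
verification of the example.

\subsection{The preservation theorem}
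Write \((\Ric^{(2)})^\sharp\) for the endomorphism of \(T^{1,0}M\)
obtained by raising an index with \(g(t)\).

\begin{theorem}[{\cite[Theorem 1.1]{Liao}}]\label{thm:intro-second}
Let \(g(t)\), \(0\le t\le T\), be a smooth second Chern--Ricci flow on a
compact complex manifold, and let
\(U_t=\tfrac12(\Ric^{(2)})^\sharp U\), \(U(0)=\Id\). For every \(p\in M\)
and \(t\in[0,T]\), the Chern holonomy groups, closed or not, satisfy
\[
 \Hol_p(g(t))=U(t)\Hol_p(g(0))U(t)^{-1},\qquad
 \Hol^0_p(g(t))=U(t)\Hol^0_p(g(0))U(t)^{-1}.
\]
A tensor built from \(T^{1,0}M\) and its dual that is parallel at one
time is itself parallel at every time.
\end{theorem}

Liao's proof has two parts. At positive times, the solution is shown to
be analytic in \(t\), using Schauder theory and the analytic implicit
function theorem, and all time derivatives of the connection are placed
in the holonomy algebra by induction. The initial time is then reached
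by a limit and by solving a nonlinear parabolic equation for the
logarithm of the metric inside a subbundle.

We replace both parts by one linear equation. Fix any time \(\tau\), and
let \(Q\) project off the complexified holonomy algebra at that time. By
the Bianchi identity, \(u=Q(\nabla(t)-\nabla(\tau))\) satisfies
\[
 \partial_tu=g^{i\bar j}\partial_i\partial_{\bar j}u
   +\text{terms linear in \(u\) and \(\partial u\)}.
\]
Since \(u(\tau)=0\), integration by parts and Gronwall's inequality give
\(u\equiv0\). The statement about groups then follows from ordinary
differential equations. The bundle version, Theorem~\ref{thm:main},
holds without the analyticity hypothesis of \cite[Theorem 3.1]{Liao}.

\subsection{The first-flow example}
The corresponding statement for the first flow is false.

\begin{theorem}[{\cite[Theorem 1.2]{Liao}}]\label{thm:intro-first}
Given \(\tau>0\), a complex two-torus carries an explicit pluriclosed
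first Chern--Ricci flow, defined for all \(t\ge0\), with
\(\Hol=\Hol^0=U(2)\) for \(t\ne\tau\) and \(\Hol=\Hol^0=U(1)^2\) for
\(t=\tau\). Its curvature and torsion have uniformly bounded space and
time derivatives of each order, and it has a smooth limit as
\(t\to\infty\) with \(\Hol=\Hol^0=SU(2)\).
\end{theorem}

We use Liao's metrics. In place of the unitary frame and curvature
commutators of \cite[Section 2]{Liao}, we use that a parallel projection
on \(\mathbb C^2\) is bounded and holomorphic, hence constant.

\subsection{Earlier work and scope}
The closest work is \cite{Liao}. Both theorems come from it, as do the
comparison of parallel transports and, in essence, the gauge change in
Section~\ref{sec:groups}. That comparison rests on
\cite[Lemma 3.3]{CK}. Forward preservation of reductions of structure
group under Donaldson's heat flow is in \cite[Lemma 7]{BJS}.

The strategy of projecting off the holonomy algebra and applying
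backward uniqueness is Kotschwar's \cite{Khol}. For Ricci flow it leads
to a coupled PDE--ODE system for the curvature and for derivatives of a
moving projection. The heat equation for a difference of Chern
connections is familiar from Calabi-type estimates; see \cite{PSS},
\cite[Section 5]{GJS}, and \cite[Section 3]{GV}.
Lemma~\ref{lem:unique} is classical, and we include its proof by the
energy quotient method of Agmon--Nirenberg \cite{AN}; compare
\cite{Kback}. The new step is to apply a fixed projection to the heat
equation for the connection difference, which yields a closed, purely
parabolic system.

Section~\ref{sec:second} proves Theorem~\ref{thm:intro-second} in full.
Section~\ref{sec:first}, which is independent of it, proves
Theorem~\ref{thm:intro-first}. No result of \cite{Liao} is assumed.

\subsection*{Conventions}
Manifolds are connected and have no boundary. In a holomorphic frame, a
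Hermitian metric is a matrix \(h\) with \(|v|^2=v^*hv\), and
\[
 \Gamma_i=h^{-1}\partial_ih,\qquad R_{i\bar j}=-\partial_{\bar j}\Gamma_i.
\]
We use two standard facts.
\begin{enumerate}
\item[(F1)] For a unitary connection on \(E\), the restricted holonomy
groups are connected immersed Lie subgroups. Their Lie algebras form a
parallel subbundle \(\hh\subset\uu(E)\), in which the curvature takes
its values \cite[Chapter II, Theorems 4.2 and 8.1]{KN}.
\item[(F2)] Let \(H\) be a connected immersed matrix Lie group, and let
\(X(s)\) be a piecewise smooth path in its Lie algebra. A solution of
\(Y'=XY\) that equals \(\Id\) at one point stays in \(H\). Indeed, the
equation is right-invariant, so it can be solved in \(H\), and matrix
solutions are unique; see \cite[Lemma 3.3]{CK}. The group need not be
closed.
\end{enumerate}

\section{Preservation under the second flow}\label{sec:second}
Let \(E\) be a holomorphic vector bundle over a compact complex manifold
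\(M\). Let \(b^{i\bar j}(t)\), \(0\le t\le T\), be the inverses of any
smooth family of Hermitian metrics on \(M\), and let \(h(t)\) be a
smooth family of Hermitian metrics on \(E\) with
\begin{equation}\label{eq:flow}
 h^{-1}h_t=-S,\qquad S=b^{i\bar j}R_{i\bar j}.
\end{equation}
Denote the Chern connection of \(h(t)\) by \(\nabla=\nabla(t)\), and
define \(U\) by \(U_t=\frac12SU\), \(U(0)=\Id\). As \(S\) is
\(h\)-self-adjoint, \((U^*hU)_t=0\). Thus
\(A(t)=U^{-1}\circ\nabla(t)\circ U\) is unitary for \(h(0)\).

\begin{theorem}\label{thm:main}
The groups \(\Hol_p(A(t))\) and \(\Hol^0_p(A(t))\) do not depend on
\(t\in[0,T]\). Neither does the space of \(\nabla(t)\)-parallel sections,
over \(M\) or its universal cover, of any bundle built from \(E\) and
\(E^*\) by complex tensor, symmetric, or exterior products.
\end{theorem}

Theorem~\ref{thm:intro-second} is the case \(E=T^{1,0}M\), \(h=g\),
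\(b=g^{-1}\).

\subsection{A two-sided uniqueness lemma}

\begin{lemma}\label{lem:unique}
Let \(\sigma^{\alpha\beta}(t)\) be a smooth family of positive definite
symmetric tensors on \(M\), and let \(u(t)\) be a smooth family of
sections of a real vector bundle, for \(0\le t\le T\). Suppose that near
each point of \(M\), in fixed coordinates and a fixed frame,
\[
 |u_t-\sigma^{\alpha\beta}\partial_\alpha\partial_\beta u|
 \le C(|u|+|\partial u|)\qquad(0\le t\le T).
\]
If \(u\) vanishes identically at one time, then it does so at all times.
\end{lemma}

\begin{proof}
Fix a volume form, a fiber metric, and a connection \(\mathcal D\), all
independent of \(t\). In the resulting \(L^2\) product, define the
symmetric differential operator \(L=L(t)\) by
\[
 (Lv,w)=\int_M\sigma^{\alpha\beta}
 \langle\mathcal D_\alpha v,\mathcal D_\beta w\rangle+\langle v,w\rangle .
\]
Its principal part is
\(-\sigma^{\alpha\beta}\partial_\alpha\partial_\beta\). Put
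\[
 m=\|u\|^2,\qquad q=(Lu,u),\qquad f=u_t+Lu.
\]
By the hypothesis and compactness, there is a constant \(K>0\) with
\(\|f\|^2\le Kq\) and \(\sigma_t\le K\sigma\). Hence
\begin{equation}\label{eq:energy}
 |m'+2q|=2|(f,u)|\le q+Km,\qquad q'\le Kq+2(Lu,u_t).
\end{equation}
In particular \(m'\le Km\), so once \(m\) is zero it remains zero.

It remains to exclude that \(m>0\) on an interval \([t_0,t_1)\) while
\(m(t_1)=0\). On such an interval set \(N=q/m\) and \(w=Lu-Nu\). Then
\((w,u)=0\) and \(u_t=f-w-Nu\), so
\[
 mN'=q'-Nm'\le Kq+2(w,u_t)=Kq+2(w,f)-2\|w\|^2
 \le Kq+\tfrac12\|f\|^2\le2Kq .
\]
Thus \(N'\le2KN\), and \(N\) is bounded on \([t_0,t_1)\). By
\eqref{eq:energy}, \((\log m)'\ge-3N-K\) is bounded below there, which
contradicts \(m(t_1)=0\).
\end{proof}

\subsection{The projected connection difference}
Fix any \(\tau\in[0,T]\). Let \(D=\nabla(\tau)\), and let \(\hh\) be its
holonomy algebra bundle. Then \(\hc=\hh\oplus i\hh\subset\End E\) is
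\(D\)-parallel and closed under brackets, and its
\(h(\tau)\)-skew-adjoint part is \(\hh\). Put
\[
 a(t)=\nabla(t)-D=a_k\,dz^k,\qquad a_k=\Gamma_k(t)-\Gamma_k(\tau).
\]

\begin{lemma}\label{lem:key}
For every \(t\in[0,T]\), both \(a(t)\) and \(S(t)\) take values in \(\hc\).
\end{lemma}

\begin{proof}
Work in holomorphic coordinates and a holomorphic frame. Connections act
on \(\End E\) only, and base indices are treated as labels. So
\(\nabla_k=D_k+[a_k,\cdot\,]\) and \(D_{\bar j}=\partial_{\bar j}\). We have
\begin{equation}\label{eq:three}
 \partial_ta_k=-\nabla_kS,\qquad
 \nabla_kR_{i\bar j}=\nabla_iR_{k\bar j},\qquad
 R_{i\bar j}=R_{i\bar j}(\tau)-D_{\bar j}a_i .
\end{equation}
The first identity is the \(t\)-derivative of
\(\Gamma_k=h^{-1}\partial_kh\). The second is the Bianchi identity,
obtained by applying \(\partial_{\bar j}\) to
\(\partial_k\Gamma_i-\partial_i\Gamma_k+[\Gamma_k,\Gamma_i]=0\).
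The third is the definition of curvature. The first two combine to give
\begin{equation}\label{eq:a}
 \partial_ta_k=-b^{i\bar j}\bigl(D_iR_{k\bar j}+[a_i,R_{k\bar j}]\bigr)
   -(\partial_kb^{i\bar j})R_{i\bar j}.
\end{equation}

Let \(Q\) be the \(h(\tau)\)-orthogonal projection of \(\End E\) onto
\(\hc^\perp\), and set \(u=Qa\), a global section of
\(\Lambda^{1,0}\otimes\End E\). The map \(Q\) is complex linear and
commutes with \(D\) and \(\partial_t\). It kills \(R_{i\bar j}(\tau)\),
by (F1). The third identity in \eqref{eq:three} therefore gives
\begin{equation}\label{eq:QR}
 QR_{i\bar j}=-D_{\bar j}u_i .
\end{equation}
So \(a_i-u_i\) and \(R_{k\bar j}+D_{\bar j}u_k\) lie in \(\hc\), and so
does their bracket. Hence
\[
 Q[a_i,R_{k\bar j}]=Q[u_i,R_{k\bar j}]-Q[a_i-u_i,D_{\bar j}u_k].
\]
Applying \(Q\) to \eqref{eq:a}, we obtain
\begin{equation}\label{eq:u}
 \partial_tu_k-b^{i\bar j}D_iD_{\bar j}u_k
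 =(\partial_kb^{i\bar j})D_{\bar j}u_i
  -b^{i\bar j}Q[u_i,R_{k\bar j}]
  +b^{i\bar j}Q[a_i-u_i,D_{\bar j}u_k].
\end{equation}
The functions \(b\), \(R\), and \(a-u\) are smooth on the closed time
interval, so the right side is locally \(O(|u|+|\partial u|)\). Up to
terms of the same size, \(b^{i\bar j}D_iD_{\bar j}u_k\) equals
\(b^{i\bar j}\partial_i\partial_{\bar j}u_k\), and
\(b^{i\bar j}\partial_i\partial_{\bar j}\) is a real operator with
positive definite coefficients. Since \(u(\tau)=0\),
Lemma~\ref{lem:unique} gives \(u\equiv0\). Then \(QS=0\) by
\eqref{eq:QR}.
\end{proof}

\subsection{Passing to the groups}\label{sec:groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(V(t)=U(t)U(\tau)^{-1}\), so that \(V_t=\frac12SV\) and
\(V(\tau)=\Id\). By Lemma~\ref{lem:key} and (F2) in each fiber,
conjugation by \(V\) preserves \(\hc\). The connection
\(\widetilde\nabla=V^{-1}\circ\nabla\circ V\) is \(h(\tau)\)-unitary,
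equals \(D\) at time \(\tau\), and satisfies
\[
 \partial_t\widetilde\nabla
 =V^{-1}\bigl(a_t+\tfrac12DS+\tfrac12[a,S]\bigr)V .
\]
Each term is \(\hc\)-valued by Lemma~\ref{lem:key}. Hence
\(\beta=\widetilde\nabla(t)-D\) is \(\hc\)-valued. On real tangent
vectors it is also skew-adjoint, so it is \(\hh\)-valued.

Let \(P(s)\) and \(\widetilde P(s)\) be the parallel transports of \(D\)
and \(\widetilde\nabla(t)\) along a loop \(\gamma:[0,1]\to M\) at \(p\).
Then \(Y=P^{-1}\widetilde P\) solves
\[
 Y'=-\bigl(P^{-1}\beta(\dot\gamma)P\bigr)Y,\qquad Y(0)=\Id,
\]
with coefficient in \(\hh_p\). By (F2),
\(\widetilde P(1)\in P(1)\Hol_p^0(D)\). Taking all loops, and then all
contractible loops, and conjugating by \(U(\tau)\), we get
\[
 \Hol_p(A(t))\subset\Hol_p(A(\tau)),\qquad
 \Hol^0_p(A(t))\subset\Hol^0_p(A(\tau)).
\]
Both \(t\) and \(\tau\) are arbitrary in \([0,T]\), so these are equalities.

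Finally, let \(\xi\) be a \(D\)-parallel section of one of the stated
tensor bundles, over \(M\) or its universal cover. It is annihilated by
\(\hh\), and hence by \(\hc\), because the action of \(\End E\) is
complex linear. So \(\nabla(t)\xi=D\xi+a(t)\cdot\xi=0\) for every \(t\).
\end{proof}

\begin{remark}
A backward uniqueness statement cannot be avoided. For the trivial line
bundle with \(h=e^\phi\), equation \eqref{eq:flow} reads
\(\phi_t=b^{i\bar j}\partial_i\partial_{\bar j}\phi\). If
\(\phi(\tau)=0\), Theorem~\ref{thm:main} makes every \(h(t)\) flat, and
so \(\phi\equiv0\).
\end{remark}

\section{The holonomy crossing under the first flow}\label{sec:first}

\subsection{The metrics}
We recall the solution from \cite[Section 2.1]{Liao}. Let
\(M=\mathbb C^2/(2\pi\mathbb Z[i])^2\) and \(x=\operatorname{Re}z^1\).
With \(r=e^{-s}\), set
\[
 P_s(x)=\frac{\sinh s}{\cosh s+\cos x}=\frac{1-r^2}{1+2r\cos x+r^2},
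 \qquad P_\infty=1 .
\]
Fix \(s_0>0\), put \(s=s_0+t/4\) and \(s_*=s_0+\tau/4\), and choose
\(B>\max P_{s_*}\). The metric is
\[
 G=\begin{pmatrix}B+\delta&d\\d&B\end{pmatrix},\qquad
 \delta=P_s-P_{s_*},\qquad d=\sqrt{B^2-BP_{s_*}} .
\]
It is positive definite because \(\det G=BP_s\). It solves the first
flow because \(\partial_sP_s\) and \((\log P_s)''\) both equal
\((1+\cosh s\cos x)/(\cosh s+\cos x)^2\). It is pluriclosed because its
entries depend only on \(x\) and \(g_{2\bar2}\) is constant. Finally,
\(G\) and \(G^{-1}\) are smooth in \((r,x)\) for
\(0\le r\le e^{-s_0}\), and \(\partial_t=-\frac14r\partial_r\). This gives
all the uniform bounds, and smooth convergence to the metric with
\(s=\infty\).

\subsection{The three groups}

\begin{lemma}\label{lem:liouville}
If \(s\in[s_0,\infty]\) and \(s\ne s_*\), the holonomy algebra of \(G\)
contains \(\su(2)\).
\end{lemma}

\begin{proof}
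Suppose not. The traceless parts of its elements then form a proper
subalgebra of \(\su(2)\), of dimension at most one. So \(\Hol^0\)
commutes with an orthogonal projection of rank one, and this extends to
a parallel projection on the universal cover \(\mathbb C^2\). In the
coordinate frame its entries are holomorphic, since
\(\nabla^{0,1}=\bar\partial\), and bounded, since \(G\) is uniformly
equivalent to \(\Id\). By Liouville's theorem they are constant. Hence
one fixed basis is orthogonal for every \(G(x)\). The matrices \(G(x)\)
therefore span a real space of dimension at most two, and the functions
\(1,\delta,d\) are linearly dependent.

Now regard these as functions of \(X=\cos x\). The function \(\delta\)
is rational, and is nonconstant because it has a pole at
\(X=-\cosh s_*\). The function \(d\) is not rational, because \(d^2\)
has a simple pole there. So \(1,\delta,d\) are independent, a
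contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-first}]
For finite \(s\ne s_*\), the trace
\(\tr R_{1\bar1}=-\frac14(\log P_s)''\) is not identically zero.
Lemma~\ref{lem:liouville} and (F1) give \(\Hol=\Hol^0=U(2)\). For
\(s=\infty\), the determinant is constant and \(dz^1\wedge dz^2\) is
parallel. Thus \(\Hol\subset SU(2)\), and the lemma gives
\(\Hol=\Hol^0=SU(2)\).

For \(s=s_*\) we argue as in \cite[Section 2.3]{Liao}. In the frame
\((\partial_1\pm\partial_2)/\sqrt2\) the metric is \(\diag(B+d,B-d)\),
so \(\Hol\subset U(1)^2\). If \(\Hol^0\) were a proper subgroup, the two
diagonal curvatures would satisfy a nontrivial linear relation with
constant real coefficients \(c_1,c_2\). By periodicity,
\(c_1\log(B+d)+c_2\log(B-d)\) would be constant. Since \(d\) takes an
interval of values, we may differentiate in \(d\) to get
\(c_1(B-d)=c_2(B+d)\) on that interval. This forces \(c_1=c_2=0\), a
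contradiction. Hence \(\Hol=\Hol^0=U(1)^2\).
\end{proof}

\end{document}
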